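\documentclass[12pt, a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,geometry}

\newcommand{\End}{\mathrm{End}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\rk}{\mathrm{k}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prp}[lem]{Proposition}

\begin{document}

\title[Multiplicity preservation]{An elementary proof of multiplicity
preservation for orthogonal-symplectic and unitary dual pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary, self-contained proof of the Li--Sun--Tian
multiplicity one theorem for non-archimedean theta correspondences.
It rests on one lemma of linear algebra and the Baire category theorem.
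\end{abstract}

\maketitle

\section{Introduction}

Let $\rk$ be a non-archimedean local field of characteristic zero, let
$\tau$ be a continuous automorphism of $\rk$ with $\tau^2=1$, and let
$\rk_0$ be its fixed field. For $\epsilon=\pm1$, an
$\epsilon$-hermitian space is a finite dimensional $\rk$-vector space
with a non-degenerate form that is linear in the first variable and
satisfies $\la u,v\ra=\epsilon\la v,u\ra^\tau$. Take an
$\epsilon$-hermitian space $E$ and a $(-\epsilon)$-hermitian space
$E'$, with isometry groups $G$ and $G'$. The formula
\[
 \la u\otimes u',v\otimes v'\ra:=\tr_{\rk/\rk_0}(\la u,v\ra\la u',v'\ra)
\]
makes $\E:=E\otimes_\rk E'$ a symplectic space over $\rk_0$. Its
Heisenberg group is $\E\times\rk_0$, with the product
$(w,t)(w',t')=(w+w',t+t'+\la w,w'\ra)$.

Write $\widetilde{\Sp}(\E)$ for the metaplectic double cover of
$\Sp(\E)$, and $\widetilde G$, $\widetilde G'$ for its pullbacks to
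$G$, $G'$. A representation of one of these covers is genuine if the
non-trivial element $-1$ of the covering kernel acts by the scalar $-1$.
Given a non-trivial character $\psi$ of $\rk_0$, let $\omega$ be the
irreducible smooth representation of the Heisenberg group with central
character $\psi$. It carries a compatible genuine smooth action of
$\widetilde{\Sp}(\E)$, the oscillator representation, and hence an
action of $\widetilde G\times\widetilde G'$.

We give a new proof of the following theorem of Li, Sun and Tian
\cite{LST}.

\begin{introtheorem}\label{main}
If $\pi$ and $\pi'$ are genuine irreducible admissible smooth
representations of $\widetilde G$ and $\widetilde G'$, respectively,
then
\[
 \dim\Hom_{\widetilde G\times\widetilde G'}(\omega,\pi\otimes\pi')\leq1.
\]
\end{introtheorem}

The case of odd residue characteristic goes back to Waldspurger
\cite{Wa}, and the archimedean counterpart to Howe \cite{Ho}. The
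theorem is also part of Howe duality, proved for these pairs by Gan and
Takeda \cite{GT} and again by Droschl \cite{Dr}, using Jacquet modules
and degenerate principal series.

The closest proof to ours is that of \cite{LST}. From it we keep the
Gelfand--Kazhdan method \cite{GK} and the idea of studying orbits in
$\E$ under the index two extension of \cite{MVW}. That proof applies
the Gelfand--Kazhdan criterion on a Jacobi group and quotes three
further results. We use no Jacobi group and quote none of the three.
\begin{enumerate}
\item[(a)] \emph{The localization and constructibility theorems}
\cite[6.9, 6.15 A]{BZ}. We show that each point is fixed by an
\emph{involution} in the non-trivial coset. Then averaging over a
compact group and Baire's theorem suffice (Lemma \ref{baire}).
\item[(b)] \emph{Sun's theorem on contragredients for the double
covers} \cite{Su} (see also \cite{TT}). We lift our involutions to
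antiunitary operators. Every such lift is again an involution
(Lemma \ref{square}), so the covers cause no sign problem.
\item[(c)] \emph{The conjugacy theorem} \cite[Proposition 4.I.2]{MVW}.
We construct the involutions directly, by attaching signs to one or
two chains of vectors (Lemma \ref{linear}). The construction is the
same for all types of dual pairs.
\end{enumerate}

The use of involutions and countability in (a) has a precedent in
Tupan's treatment of conjugation on $\mathrm{GL}_n$ \cite{Tu}, which
Roche and Vinroot \cite{RV2} extended to classical groups in odd residue
characteristic. In (c), the reduction to one or two cyclic subspaces is
the classical method of \cite{Wo,RV1}. The background we assume consists
of the construction of $\omega$ with its unitary Schr\"odinger models
\cite[Chapter 2]{MVW}, and three general facts on irreducible admissible
representations \cite[\S2]{BZ}: they satisfy Schur's lemma, they are
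determined by their distribution characters, and their outer tensor
products are irreducible and admissible.

\section{A fixed point result}

Theorem \ref{main} is trivial if $\E=0$, so assume $\E\neq0$. The space
$\omega$ has an invariant inner product $(\,,\,)$, unique up to a
scalar, and we regard $\widetilde{\Sp}(\E)$ as a group of unitary
operators on it. Put $\omega(w):=\omega(w,0)$. A unitary or antiunitary
operator $A$ on $\omega$ \emph{lies over} a map $a:\E\to\E$ if
\[
 A\,\omega(w)A^{-1}=\omega(aw),\qquad w\in\E.
\]

A \emph{conjugation} of an $\epsilon$-hermitian space is a
$\tau$-semilinear map $s$ of the space to itself such that
\[
 s^2=1\quad\text{and}\quad\la su,sv\ra=\la v,u\ra.
\]
An orthogonal or symplectic basis shows that conjugations exist. We use
the same word for the $\rk_0$-linear maps of $\E$ with these two
properties. If $s$ and $s'$ are conjugations of $E$ and $E'$, then
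$s\otimes s'$ is one of $\E$.

The $\pm1$-eigenspaces $L_\pm$ of a conjugation $c$ of $\E$ are
complementary Lagrangians. Write $\cS(Y)$ for the space of locally
constant, compactly supported complex functions on $Y$. The
Schr\"odinger model realizes $\omega$ on $\cS(L_+)$, with the $L^2$
inner product, by
\begin{equation}\label{model}
 (\omega(l+m)f)(y)=\psi(\la 2y+l,m\ra)\,f(y+l),
 \qquad l,y\in L_+,\ m\in L_-.
\end{equation}
In this model, complex conjugation $C:f\mapsto\bar f$ lies over $c$.

\begin{lem}\label{square}
An antiunitary operator lying over a conjugation of $\E$ has square $1$.
\end{lem}
\begin{proof}
Use the model attached to that conjugation. By Schur's lemma the
operator is $zC$ with $|z|=1$, and $(zC)^2=z\bar z=1$.
\end{proof}

From now on fix conjugations $s_0$, $s_0'$ of $E$, $E'$, and take $C$
and \eqref{model} for $c:=s_0\otimes s_0'$. If
$\gamma\in\widetilde{\Sp}(\E)$, then $C\gamma C$ belongs to
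$\widetilde{\Sp}(\E)$ up to a scalar, by Schur's lemma. As
$\widetilde{\Sp}(\E)$ is generated by $-1$ and commutators, $C$
normalizes it. The resulting automorphism is continuous, because it
covers $g\mapsto cgc$ and preserves an open subgroup not containing
$-1$, namely the stabilizer of a non-zero real function. Together with
$s_0$ and $s_0'$, it induces continuous automorphisms of $\widetilde G$
and $\widetilde G'$.

Let $\Gamma$ be the image of $\widetilde G\times\widetilde G'$ in
$\widetilde{\Sp}(\E)$, with the quotient topology. It is an open
subgroup of index two in
\[
 \breve\Gamma:=\Gamma\sqcup\Gamma C.
\]
Let $\chi:\breve\Gamma\to\{\pm1\}$ be the character with kernel
$\Gamma$. For any conjugations $s$, $s'$ of $E$, $E'$ we have
$ss_0\in G$ and $s's_0'\in G'$, so some element of $\Gamma C$ lies over
$s\otimes s'$. It is an involution by Lemma \ref{square}.

Define continuous actions of $\breve\Gamma$ on $\E$ and on $\Gamma$ by
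\begin{equation}\label{actions}
 A.w:=\chi(A)\,aw,\qquad A.\gamma:=A\gamma^{\chi(A)}A^{-1},
\end{equation}
where $A$ lies over $a$. The rest of this section proves the following.

\begin{prp}\label{fixed}
Every point of $\E$, and every point of $\Gamma$, is fixed by an
involution in $\Gamma C$.
\end{prp}

Both assertions come from one lemma.

\begin{lem}\label{linear}
Let $V=V_+\oplus V_-$ be the orthogonal sum of a $1$-hermitian space
$V_+$ and a $(-1)$-hermitian space $V_-$. Let $X:V\to V$ be a
$\tau$-semilinear map such that $X(V_\pm)\subset V_\mp$ and
\begin{equation}\label{sym}
 \la Xa,b\ra=\la Xb,a\ra,\qquad a,b\in V.
\end{equation}
Then there are conjugations of $V_+$ and $V_-$ whose direct sum $S$
satisfies $SX=\pm XS$ on $V_\pm$.
\end{lem}

We first deduce the proposition from it.

\begin{proof}[Proof of Proposition \ref{fixed}]
For $w=\sum e_i\otimes e_i'\in\E$, define $X_w$ on $E\oplus E'$ by
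\[
 X_w(v+v'):=\sum\la e_i,v\ra e_i'+\sum\la e_i',v'\ra e_i,
 \qquad v\in E,\ v'\in E'.
\]
This map satisfies \eqref{sym}, and its restriction to $E$ determines
$w$. Let $s$, $s'$ be the conjugations given by Lemma \ref{linear}. For
$v\in E$,
\[
 X_{(s\otimes s')w}(sv)=\sum\la v,e_i\ra s'e_i'
 =\epsilon\,s'X_wv=X_w(sv).
\]
Thus $(s\otimes s')w=w$, and an involution in $\Gamma C$ lying over
$(-s)\otimes s'$ fixes $w$.

Next we recover the known fact \cite{Wo,RV1} that for each $g\in G$
there is a conjugation $s$ with $sgs=g^{-1}$. The Fitting decomposition
of $1+g$ is orthogonal. Treating its summands separately, and replacing
$g$ by $-g$ on the nilpotent one, we may assume that $1+g$ is
invertible. Then $y:=(1-g)(1+g)^{-1}$ is skew-adjoint. Let $F$ be
$E/\ker y$, with scalars acting through $\tau$. It is
$(-\epsilon)$-hermitian for the form $\la[a],[b]\ra:=\la yb,a\ra$. Apply
Lemma \ref{linear} to $E\oplus F$, with $Xa:=[a]$ and $X[a]:=ya$. As $S$
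anticommutes with $X^2$, the conjugation $s:=S|_E$ satisfies $sys=-y$,
that is, $sgs=g^{-1}$.

Now let $\gamma\in\Gamma$ lie over $g\otimes g'$. Choose such an $s$ for
$g$, and likewise $s'$ for $g'$, and let $A\in\Gamma C$ lie over
$s\otimes s'$. Since $sg$ and $s'g'$ are also conjugations, Lemma
\ref{square} gives $A^2=(A\gamma)^2=1$. Hence
$A\gamma^{-1}A^{-1}=\gamma$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{linear}]
Applying $\tau$ to \eqref{sym} gives
\begin{equation}\label{skew}
 \la b,Xa\ra=-\la a,Xb\ra.
\end{equation}
So the linear map $x:=X^2$ is skew-adjoint:
$\la xa,b\ra=\la Xb,Xa\ra=-\la a,xb\ra$. The orthogonal complement of a
graded $X$-stable subspace is graded and $X$-stable. By induction on
$\dim V$, we may therefore assume that $V\neq0$ and that $0$ and $V$ are
the only non-degenerate graded $X$-stable subspaces. The Fitting
decomposition of $x$ is orthogonal, so $X$ is now nilpotent or
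bijective.

A \emph{signed vector} is a pair $\mathbf a=(a,\alpha)$ with
$a\in V_+\cup V_-$ and $\alpha=\pm1$. Put $X\mathbf a:=(Xa,\pm\alpha)$
for $a\in V_\pm$ (the sign attached to $0$ is immaterial). Call
$(a,\alpha)$ and $(b,\beta)$ \emph{compatible} if
\[
 \alpha\beta\la a,b\ra=\la b,a\ra.
\]
This relation is reflexive and symmetric, and holds whenever $a\perp b$.
Moreover $X\mathbf a$ is compatible with $\mathbf b$ if and only if
$X\mathbf b$ is compatible with $\mathbf a$. Indeed, both conditions
hold if $a,b$ lie in the same summand, and otherwise they are equivalent
by \eqref{sym} and \eqref{skew}. Consequently:
\begin{itemize}
\item[($*$)] whether $X^i\mathbf a$ and $X^j\mathbf b$ are compatible
depends only on $i+j$.
\end{itemize}
By \eqref{sym}, the same is true of orthogonality. Any two members
$X^i\mathbf a$, $X^j\mathbf a$ of a \emph{chain}
$\mathbf a,X\mathbf a,X^2\mathbf a,\dots$ are compatible: by ($*$) and
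reflexivity if $i+j$ is even, and by orthogonality if $i+j$ is odd.

It suffices to find a union of chains whose members $(a_i,\alpha_i)$ are
pairwise compatible and span a non-zero non-degenerate subspace. That
subspace is then $V$, and compatibility says that
\[
 \Big\la\sum\lambda_i^\tau\alpha_ia_i,\sum\mu_j^\tau\alpha_ja_j\Big\ra
 =\Big\la\sum\mu_ja_j,\sum\lambda_ia_i\Big\ra,
 \qquad\lambda_i,\mu_j\in\rk.
\]
By non-degeneracy, $S(\sum\lambda_ia_i):=\sum\lambda_i^\tau\alpha_ia_i$
is well defined. It restricts to conjugations of $V_\pm$, and the
definition of $X\mathbf a$ gives $SX=\pm XS$ on $V_\pm$.

\smallskip
\emph{Case 1: $X$ is nilpotent.} Let $n\geq0$ be maximal with
$X^n\neq0$, and take a signed vector $\mathbf u=(u,1)$ with
$X^nu\neq0$. If $\la X^nu,u\ra\neq0$, the Gram matrix of $u,\dots,X^nu$
is anti-triangular with non-zero antidiagonal entries, so the chain of
$\mathbf u$ suffices.

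Suppose $\la X^nu,u\ra=0$. Since $u,\dots,X^nu$ are linearly
independent, there is a vector $v$ in the same summand as $X^nu$ with
$\la X^ju,v\ra=\delta_{jn}$ for all $j$. As $\la v,X^nu\ra=\pm1$, we can
give $v$ a sign making it compatible with $X^n\mathbf u$. It is
orthogonal to the other $X^ju$, so by ($*$) all members of the two
chains are compatible. The Gram matrix of $u,v,Xu,Xv,\dots,X^nu,X^nv$ is
block anti-triangular, with antidiagonal blocks
$\left(\begin{smallmatrix}0&p\\q&*\end{smallmatrix}\right)$, $pq\neq0$.
Hence their span is non-degenerate.

\smallskip
\emph{Case 2: $X$ is bijective.} The algebra
$R:=\rk[x]\subset\End_\rk(V_+)$ has finitely many ideals and is stable
under the adjoint $r\mapsto r^*$. Each non-zero $*$-stable ideal $I$
contains a non-zero self-adjoint element $r_I$: given $0\neq r\in I$,
take $r+r^*$ if this is non-zero, and $xr$ otherwise. The finitely many
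functions $u\mapsto\la r_Iu,u\ra$ are non-zero quadratic forms over the
infinite field $\rk_0$. Choose $0\neq u\in V_+$ at which none of them
vanishes.

The ideal $\{r\in R\mid\la rRu,Ru\ra=0\}$ is $*$-stable and contains no
$r_I$, so it is zero. It contains every $r$ with $ru\perp Ru$, so $Ru$
is non-degenerate. So is $X(Ru)$, because $\la Xb,Xa\ra=\la xa,b\ra$ and
$xRu=Ru$. The chain of $(u,1)$ spans $Ru\oplus X(Ru)$, and therefore
suffices.
\end{proof}

\section{Proof of Theorem \ref{main}}

We call a space or a group t.d.\ if it is Hausdorff, second countable,
locally compact and totally disconnected. A distribution on a t.d.\
space $Y$ is a linear functional on $\cS(Y)$.

\begin{lem}\label{baire}
Let a t.d.\ group $\breve H$ act continuously on a t.d.\ space $Y$, and
let $H$ be an open subgroup of index two. If every point of $Y$ is fixed
by an involution in $\breve H\setminus H$, then every $H$-invariant
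distribution on $Y$ is $\breve H$-invariant.
\end{lem}
\begin{proof}
Let $\chi$ be the character of $\breve H$ with kernel $H$. It is enough
to show that a distribution $D$ transforming by $\chi$ is zero. Suppose
that its support $Z$ is non-empty. For a compact open subgroup $K$ of
$\breve H$, the set
\[
 Z_K:=\{z\in Z\mid kz=z\text{ for some }k\in K\setminus H\}
\]
is closed and $K$-stable. These sets cover $Z$: an involution $h$
normalizes $K_0\cap hK_0h$ for any compact open subgroup $K_0$, and so
lies in a compact open subgroup. There are only countably many $K$, each
being a finite union of basic open sets. By Baire's theorem, there are a
$K$ and an open set $O\subset Y$ with
$\emptyset\neq O\cap Z\subset Z_K$.

For $f\in\cS(O)$ put $f_K(y):=\int_K\chi(k)f(ky)\,dk$, where $K$ has
volume one. This function vanishes on $Z_K$, since $\chi$ is non-trivial
on the stabilizers in $K$ of its points. It also vanishes on
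$Z\setminus Z_K$, which is $K$-stable and misses $O$. Being locally
constant, $f_K$ has support disjoint from $Z$. Thus $D(f)=D(f_K)=0$ for
all $f\in\cS(O)$, contradicting $O\cap Z\neq\emptyset$.
\end{proof}

By Proposition \ref{fixed}, the lemma applies to both actions
\eqref{actions}. Call a bilinear form $B$ on a representation of
$\Gamma$ \emph{twisted invariant} if
\[
 B(\gamma u,(C\gamma C)v)=B(u,v),\qquad\gamma\in\Gamma.
\]

\begin{lem}\label{symmetric}
Every twisted invariant bilinear form on $\omega$ is symmetric.
\end{lem}
\begin{proof}
We use the classical Fourier--Wigner transform
$\Phi:\omega\otimes\omega\to\cS(\E)$. For $w=l+m$ as in \eqref{model},
it is given by
\[
 \Phi(f\otimes f')(w):=(\omega(w)f,Cf')
 =\int_{L_+}\psi(2\la y,m\ra)\,f(y+\tfrac l2)\,f'(y-\tfrac l2)\,dy.
\]
It is bijective, being a linear change of variables followed by a
partial Fourier transform. The first expression shows that
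\[
 \Phi(\gamma f\otimes C\gamma Cf')(\gamma.w)=\Phi(f\otimes f')(w),
 \qquad\gamma\in\Gamma.
\]
Hence twisted invariant forms correspond to $\Gamma$-invariant
distributions on $\E$. The second expression shows that exchanging $f$
and $f'$ replaces $w$ by $-l+m=C.w$. Now apply Lemma \ref{baire} to
$\E$.
\end{proof}

\begin{lem}\label{pairing}
Every irreducible admissible smooth representation $\rho$ of $\Gamma$
has a non-degenerate twisted invariant bilinear form.
\end{lem}
\begin{proof}
By the proof of Proposition \ref{fixed}, the group $\breve\Gamma$ is
generated by involutions. So it is unimodular, and its action
\eqref{actions} preserves Haar measure on $\Gamma$. The character of
$\rho$ is a $\Gamma$-invariant distribution on $\Gamma$, and by Lemma
\ref{baire} it is invariant under $\gamma\mapsto C\gamma^{-1}C$. This
says that $\gamma\mapsto\rho(C\gamma C)$ has the same character as the
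contragredient $\rho^\vee$. The two representations are therefore
isomorphic, and the pairing of $\rho$ with $\rho^\vee$ gives the form.
\end{proof}

Finally, let $T_1$ and $T_2$ be non-zero intertwining maps from $\omega$
to $\rho:=\pi\otimes\pi'$. They are surjective, so $\rho$ factors
through $\Gamma$. Take a form $b$ on $\rho$ as in Lemma \ref{pairing}.
Then
\[
 B(u,v):=b(T_1u,T_2v)
\]
is a twisted invariant form on $\omega$, with left radical $\ker T_1$
and right radical $\ker T_2$. It is symmetric by Lemma \ref{symmetric},
so $\ker T_1=\ker T_2$. By Schur's lemma, $T_1$ and $T_2$ are
proportional. Theorem \ref{main} follows.

\end{document}
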